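# Heat kernels of elliptic matrix quadratic Hamiltonians and the Kimoto–Wakayama conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reyes-Bustos expressed the heat kernel of the asymmetric quantum Rabi model as a uniformly convergent series of explicit integrals over simplices. We prove such a formula for every Hermitian matrix Hamiltonian of degree two with positive definite principal symbol. The numbers of modes and levels are arbitrary, and the couplings need not commute. We deduce that the partition function of every such system is meromorphic at $t=0$. For the non-commutative harmonic oscillator this proves a conjecture of Kimoto and Wakayama, and we find the exact radius of convergence. For the asymmetric Rabi model we find all singularities of the partition function in the complex plane.

## 1. Previous results

The asymmetric quantum Rabi model (AQRM) is
$$H_R=a^\dagger a+g(a+a^\dagger)\sigma_x+\epsilon\sigma_x+\Delta\sigma_z .$$
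Reyes-Bustos and Wakayama [RW1, RW2] computed its heat kernel for $\epsilon=0$, as a power series in $\Delta$. The main theorem of Reyes-Bustos [R] extends this to all $\epsilon$. That paper also continues $(1-e^{-t})\operatorname{Tr}e^{-tH_R}$ to $\{\operatorname{Re}t>0\}\cup\{|t|<\pi\}$. It raises the problems of treating other models and of expanding in powers of $\sqrt{\Delta^2+\epsilon^2}$.

The non-commutative harmonic oscillator (NCHO) of Parmeggiani and Wakayama is
$$Q=A\,\frac{-\partial_x^2+x^2}{2}+\begin{pmatrix}0&-1\\1&0\end{pmatrix}\Big(x\partial_x+\frac12\Big),\qquad A=\operatorname{diag}(\alpha,\beta),\quad \alpha,\beta>0,\quad\alpha\beta>1 .$$
It has discrete positive spectrum and Schwartz eigenfunctions [P]. Unlike $H_R$, it has non-commuting matrices in its top-order part when $\alpha\ne\beta$. Ichinose and Wakayama [IW] proved the asymptotic expansion
$$\operatorname{Tr}e^{-tQ}\sim\frac{\kappa}{t}+\sum_{j\ge1}C_{Q,j}\,t^{2j-1}\quad(t\downarrow0),\qquad \kappa=\frac{\alpha+\beta}{\sqrt{\alpha\beta(\alpha\beta-1)}} .\tag{1}$$

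The closest later results are these.

- Hiroshima and Shirai gave a path-measure representation of the Rabi heat kernel [HS1], and Feynman–Kac formulas for the two-photon Rabi model and the NCHO [HS2].
- Malagutti [M] studied the meromorphic continuation of spectral zeta functions of semiregular second-order systems.
- Nakahama [N] gave series of explicit integrals for the spectral zeta values at integers $\ge2$, for the one- and two-photon Rabi models and the NCHO.
- Kimoto and Wakayama [KW] record that no explicit heat kernel or partition function is known for the NCHO. They define a *quasi-partition function* from the zeta values at non-positive integers and conjecture that it is the partition function. This amounts to saying that (1) converges to $\operatorname{Tr}e^{-tQ}$ for small $t$. I know of no earlier proof.

## 2. New results

### 2.1 The class of Hamiltonians

Write $X=(x_1,\xi_1,\dots,x_n,\xi_n)$, and let $\hat X$ be the corresponding vector of operators, with $\hat\xi_j=-i\partial_{x_j}$. For a polynomial $p$, let $p^w$ be its Weyl (symmetrically ordered) quantization and $p_2$ its homogeneous quadratic part.

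An **elliptic quadratic system** is an operator $H=p^w$ on $L^2(\mathbb R^n;\mathbb C^d)$, where $p$ has degree two, has Hermitian $d\times d$ coefficients, and satisfies $p_2(X)>0$ for $X\neq0$. We take the Friedrichs extension from the Schwartz space $\mathcal S$. By global ellipticity it is the only self-adjoint extension. Put $Z(t)=\operatorname{Tr}e^{-tH}$.

This class contains the asymmetric and anisotropic Rabi, Dicke and linear Jahn–Teller models, with finitely many modes and arbitrary couplings. It also contains the two-photon Rabi and Rabi–Stark models below spectral collapse, and the NCHO. If some $p_2(X)$ has a negative eigenvalue, coherent states centred at $sX$, $s\to\infty$, show that $H$ is unbounded below. So among semibounded systems only the semidefinite borderline case is left out.

Choose frequencies $\omega_j>0$, orthogonal projections $\Pi_b$ on $\mathbb C^d$ with $\sum_b\Pi_b=I$, vectors $\ell_b\in\mathbb R^{2n}$ and numbers $e_b\in\mathbb R$. Put
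$$q=\tfrac12\sum_j\omega_j(x_j^2+\xi_j^2),\qquad N=\sum_j\omega_ja_j^\dagger a_j,\qquad H_0=N+\sum_b(\ell_b\cdot\hat X+e_b)\Pi_b,$$
and define $v$ by $H=H_0+v^w$. Call this splitting **admissible** if
$$\theta:=\max_{X\ne0}\|v_2(X)\|/q(X)<1 .$$

*Every elliptic quadratic system has admissible splittings.* Indeed, choose $\omega_\pm>0$ with $\omega_-|X|^2\le2p_2(X)\le\omega_+|X|^2$, and take all $\omega_j=(\omega_++\omega_-)/2$. Then $\theta\le(\omega_+-\omega_-)/(\omega_++\omega_-)$ for any $\Pi_b,\ell_b,e_b$.

### 2.2 The heat kernel

With $\tau_j=\omega_jt$, Mehler's kernel of $e^{-tN}$ is
$$M_t(x,y)=\prod_j\frac{1}{\sqrt{\pi(1-e^{-2\tau_j})}}\exp\Big(-\frac{(x_j^2+y_j^2)\cosh\tau_j-2x_jy_j}{2\sinh\tau_j}\Big).$$

For $\mu,\nu\in[0,1]$ we define a vector $Y(\mu)\in\mathbb C^{2n}$ and block diagonal matrices $G(\mu,\nu)$, $G^\circ(\mu,\nu)$. In the $j$-th mode, with $\tau=\tau_j$, set
$$u(\mu)=\begin{pmatrix}\sinh\tau\mu\\ i\cosh\tau\mu\end{pmatrix},\qquad w(\mu)=\begin{pmatrix}\sinh\tau(1-\mu)\\-i\cosh\tau(1-\mu)\end{pmatrix},\qquad Y(\mu)=\frac{x_ju(\mu)+y_jw(\mu)}{\sinh\tau}.$$
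For $\mu>\nu$, with $\psi=\tau(\frac12-\mu+\nu)$, set
$$G(\mu,\nu)=\frac{w(\mu)u(\nu)^T}{\sinh\tau},\qquad G^\circ(\mu,\nu)=\frac1{2\sinh(\tau/2)}\begin{pmatrix}\cosh\psi&i\sinh\psi\\-i\sinh\psi&\cosh\psi\end{pmatrix}.$$
Extend both by the rule $G(\nu,\mu)=G(\mu,\nu)^T$. At $\mu=\nu$ take the average of the two one-sided limits. All dot products are bilinear.

A *path* $\gamma$ of length $k$ consists of indices $b_0,\dots,b_k$ and times $0=\mu_0<\mu_1<\dots<\mu_k<\mu_{k+1}=1$. On $(\mu_i,\mu_{i+1})$ put $\ell(\mu)=\ell_{b_i}$ and $e(\mu)=e_{b_i}$. Define
$$Y_\gamma(\mu)=Y(\mu)-t\int_0^1G(\mu,\nu)\ell(\nu)\,d\nu,$$
$$S_\gamma=-t\int_0^1(e+\ell\cdot Y)\,d\mu+\frac{t^2}2\int_0^1\!\!\int_0^1\ell(\mu)\cdot G(\mu,\nu)\ell(\nu)\,d\mu\,d\nu,$$
$$W_\gamma=\exp\Big(\frac12\sum_{i,j=1}^k\partial_{X_i}\cdot G(\mu_i,\mu_j)\partial_{X_j}\Big)\,\Pi_{b_k}v(X_k)\Pi_{b_{k-1}}\cdots v(X_1)\Pi_{b_0}\Big|_{X_i=Y_\gamma(\mu_i)} .$$
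The last expression is a finite sum. On a monomial it is the sum over all partial pairings of the factors, where a pair contributes an entry of $G$ and an unpaired factor an entry of $Y_\gamma$. Finally put
$$F_k[Y,G]=(-t)^k\sum_{b_0,\dots,b_k}\ \int_{0<\mu_1<\dots<\mu_k<1}e^{S_\gamma}W_\gamma\,d\mu_1\cdots d\mu_k .$$
We write $F_k[0,G^\circ]$ for the same expression with $(Y,G)$ replaced by $(0,G^\circ)$.

**Theorem 1.** *For every elliptic quadratic system, every admissible splitting and every $t>0$, the kernel and the trace of $e^{-tH}$ are*
$$K(x,y,t)=M_t(x,y)\sum_{k\ge0}F_k[Y,G],\tag{2}$$
$$Z(t)=\prod_j\frac1{1-e^{-\omega_jt}}\ \sum_{k\ge0}\operatorname{tr}F_k[0,G^\circ].\tag{3}$$
*The series (2) converges in trace norm and uniformly. More precisely, for each $\vartheta\in(\theta,1)$ and each compact set of times $t>0$, there are $C,\delta>0$ with*
$$\|M_t(x,y)F_k[Y,G]\|\le C\vartheta^ke^{-\delta(|x|^2+|y|^2)}\qquad(k\ge0,\ x,y\in\mathbb R^n).\tag{4}$$

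**Examples.**

(a) For the AQRM take $\omega=1$, $\Pi_\pm=(I\pm\sigma_x)/2$, $\ell_\pm=(\pm\sqrt2g,0)$, $e_\pm=\pm\epsilon$ and $v=\Delta\sigma_z$. Then (2) is the expansion in powers of $\Delta$ that forms the main theorem of [R].

(b) Taking instead $e_\pm=0$ and $v=\Delta\sigma_z+\epsilon\sigma_x$ gives the expansion in powers of $\sqrt{\Delta^2+\epsilon^2}$ proposed in [R].

(c) For the NCHO take one block, $\omega=(\alpha+\beta)/2$, $\ell=0$ and $e=\omega/2$. Then
$$v=\tfrac{\alpha-\beta}4(x^2+\xi^2)\sigma_z+x\xi\,\sigma_y,\qquad \theta=\frac{\sqrt{(\alpha-\beta)^2+4}}{\alpha+\beta}.$$
Here $\theta<1$ exactly when $\alpha\beta>1$. So (2) gives the heat kernel of the NCHO in its whole parameter range.

### 2.3 Analytic continuation

**Theorem 2.** *Let $H$ be an elliptic quadratic system, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$.*

1. *The function $t^nZ(t)$ extends holomorphically to a neighbourhood of $t=0$. For $E>-\lambda_1$, the function $\zeta(s;E)=\sum_j(\lambda_j+E)^{-s}$ is meromorphic on $\mathbb C$, and for small $t\ne0$ there is a convergent expansion*
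$$e^{-Et}Z(t)=\sum_{j=1}^n\frac{(j-1)!}{t^j}\operatorname*{Res}_{s=j}\zeta(s;E)+\sum_{k\ge0}\frac{(-t)^k}{k!}\zeta(-k;E).\tag{5}$$
2. *If all couplings are linear, that is $p_2=qI$, then (3) continues $Z$ to a single-valued holomorphic function on $\mathbb C\setminus\bigcup_j(2\pi i/\omega_j)\mathbb Z$.*

For $H=Q$, identity (5) is the Kimoto–Wakayama conjecture. The next two theorems give sharp versions for the two main models.

**Theorem 3.** *For the AQRM with $g\Delta\ne0$ and any $\epsilon\in\mathbb R$, the function $Z$ is holomorphic on $\mathbb C\setminus2\pi i\mathbb Z$. It has a simple pole at $0$ and an essential singularity at every other point of $2\pi i\mathbb Z$. For each integer $m\ne0$,*
$$|Z(2\pi im-r)|\asymp r^{|m|-3/2}\,e^{16g^2m^2/r}\qquad(r\downarrow0).$$

For the NCHO let $P(\phi)=A+\sigma_x\sin2\phi$. Its eigenvalues are
$$p_\pm(\phi)=\tfrac{\alpha+\beta}2\pm\sqrt{\big(\tfrac{\alpha-\beta}2\big)^2+\sin^22\phi}\;>0 .$$
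Put $T=\int_0^{2\pi}d\phi/p_+(\phi)$. Let $\mathcal M(y)$ be the monodromy matrix over $[0,2\pi]$ of
$$Pf'+\tfrac14P'f+yf=0,\tag{6}$$
and let $\Phi(y)=\det(I+\mathcal M(y))$.

**Theorem 4.** *For the NCHO,*
$$\Phi(y)=4e^{-\pi\kappa y}\prod_j\big(1+y^2/\lambda_j^2\big),\tag{7}$$
*and $Z$ is continued to the strip $|\operatorname{Im}t|<T$ by*
$$Z(t)=\frac\kappa t-\frac t\pi\int_0^\infty\cos(ty)\log\Phi(y)\,dy .\tag{8}$$
*If $\alpha\ne\beta$, then*
$$C_{Q,j}=\frac{(-1)^j}{\pi T^{2j-1}}\big(1+O(1/j)\big),$$
*so the series (1) has radius of convergence exactly $T$.*

For $\alpha=\beta$ it is known that $Z(t)=1/\sinh(t\sqrt{\alpha^2-1}/2)$. The radius is then $2\pi/\sqrt{\alpha^2-1}>T$, so it jumps at $\alpha=\beta$.

**Methods and credit.** The algebra behind (2) is classical: the Dyson expansion, Wick's rule, and Feynman's formula for a forced oscillator. The new point in Theorem 1 is convergence for all times, although the perturbation may have the same order as $H_0$. The proof of Theorem 2 uses an interpolation argument familiar from theorems on separate analyticity. Formula (13) below is the usual spin-path representation of a spin-boson partition function. Realizing the NCHO by first-order operators through $\mathfrak{sl}_2$ goes back to Ochiai [O].

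## 3. Proof of Theorem 1

Fix $\rho$ with $1<\rho<1/\theta$. Put $V=v^w$ and $H_z=H_0+zV$.

### 3.1 Convergence in trace norm

**Lemma 5.** *For $|z|<\rho$ we have $e^{-tH_z}=\sum_kz^kU_k(t)$, where*
$$\|U_k(t)\|_1\le Ce^{Ct}(1+t^{-n})\rho^{-k}\qquad(t>0).\tag{9}$$
*For $f\in\mathcal S$,*
$$U_k(t)f=(-t)^k\int_{0<\mu_1<\dots<\mu_k<1}e^{-t(1-\mu_k)H_0}Ve^{-t(\mu_k-\mu_{k-1})H_0}\cdots Ve^{-t\mu_1H_0}f\,d\mu .\tag{10}$$

*Proof.* The anti-Wick quantization of a nonnegative matrix symbol is nonnegative. For a quadratic symbol it differs from the Weyl quantization by a constant matrix. Applying this to $\theta q\pm v_2$ gives $\pm v_2^w\le\theta N+C$. Terms of degree at most one have relative form bound zero with respect to $N$.

Since $\rho\theta<1$, there are $c\in(0,1]$ and $C_0$ such that $\mathcal A_z=H_z+C_0$ satisfies
$$\operatorname{Re}\langle f,\mathcal A_zf\rangle\ge c\langle f,(N+1)f\rangle,\qquad|\langle f,\mathcal A_zf\rangle|\le C\langle f,(N+1)f\rangle$$
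on a neighbourhood of $|z|\le\rho$. These forms, on the domain of $N^{1/2}$, define a holomorphic family of type (B). Its members are m-sectorial with vertex $0$ and a common half-angle below $\pi/2$. By [K, VII.4 and IX.1–2], $e^{-t\mathcal A_z}$ is holomorphic in $z$, and $(1+t\mathcal A_z)^{n+1}e^{-t\mathcal A_z}$ is bounded uniformly in $z$ and $t>0$.

We have $\operatorname{Re}(1+t\mathcal A_z)\ge c(1+tN)$. The Lax–Milgram lemma therefore gives
$$(1+t\mathcal A_z)^{-1}=(1+tN)^{-1/2}B_{z,t}(1+tN)^{-1/2},\qquad\|B_{z,t}\|\le1/c .$$
By Hölder's inequality for Schatten norms,
$$\|e^{-t\mathcal A_z}\|_1\le C\|(1+t\mathcal A_z)^{-1}\|_{n+1}^{n+1}\le C\operatorname{Tr}(1+tN)^{-n-1}\le C(1+t^{-n}).$$
Cauchy's estimate on $|z|=\rho$ proves (9).

Each block of $H_0$ is, up to a constant, conjugate to $N$ by a phase-space translation. Hence $e^{-sH_0}$ is a smooth semigroup on $\mathcal S$. Also $V$ is continuous on $\mathcal S$, and $\mathcal S\subset D(H_z)$. Thus, for $f\in\mathcal S$,
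$$e^{-tH_z}f=e^{-tH_0}f-z\int_0^te^{-(t-s)H_z}Ve^{-sH_0}f\,ds .$$
Iteration gives an expansion to any order $k$, with remainder $O(|z|^{k+1})$ in $L^2$. This identifies the Taylor coefficients as (10). ∎

### 3.2 Evaluation of the terms

**Lemma 6.** *The kernel of $U_k(t)$ is $K_k=M_tF_k[Y,G]$.*

*Proof.* Insert $I=\sum_b\Pi_b$ at each semigroup factor in (10), and fix a path $\gamma$. The constants $e_b$ contribute $\exp(-t\int e)$. Let $U(\mu,\nu)$, $\mu\ge\nu$, be the scalar propagator of
$$\partial_\mu U=-t\,(N+\ell(\mu)\cdot\hat X)\,U .$$
The following operator identities hold on $\mathcal S$.

Fix a mode and regard its vectors $u,w$ as elements of $\mathbb C^{2n}$. In that mode put
$$\mathsf A(\mu)=\hat x\cosh\tau(1-\mu)-i\hat\xi\sinh\tau(1-\mu),\qquad \mathsf B(\mu)=\hat x\cosh\tau\mu+i\hat\xi\sinh\tau\mu .$$
Direct computation gives $\mathsf A(1)=\mathsf B(0)=\hat x$ and
$$\begin{pmatrix}\hat x\\\hat\xi\end{pmatrix}=\frac{u\mathsf A+w\mathsf B}{\sinh\tau},\qquad[\hat X,\mathsf A]=w,\qquad[\mathsf B,\hat X]=u,$$
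$$\mathsf A'+t[N,\mathsf A]=\mathsf B'+t[N,\mathsf B]=0 .$$
Differentiating $U(\mu,s)\mathsf A(s)U(s,\nu)$ in $s$, and likewise with $\mathsf B$, we get
$$U(\mu,\nu)\mathsf A(\nu)=\Big(\mathsf A(\mu)-t\int_\nu^\mu\ell\cdot w\Big)U(\mu,\nu),$$
$$\mathsf B(\mu)U(\mu,\nu)=U(\mu,\nu)\Big(\mathsf B(\nu)-t\int_\nu^\mu\ell\cdot u\Big).$$

Let $\langle L_1\cdots L_h\rangle$ be the kernel of $U(1,0)$ with linear operators $L_i=\eta_i\cdot\hat X$ inserted at distinct times $\nu_i$, in time order. Split $L_1$ into its $\mathsf A$ and $\mathsf B$ parts. Move each $\mathsf A$ to the far left, where it multiplies the kernel by $x_j$. Move each $\mathsf B$ to the far right, where it multiplies the kernel by $y_j$. The identities above give
$$\langle L_1\cdots L_h\rangle=\eta_1\cdot Y_\gamma(\nu_1)\,\langle L_2\cdots L_h\rangle+\sum_{i\ge2}\eta_1\cdot G(\nu_1,\nu_i)\eta_i\,\Big\langle\prod_{l\ne1,i}L_l\Big\rangle .\tag{11}$$
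This is the recursion for the sum over partial pairings.

To find the kernel without insertions, replace $\ell$ by $s\ell$ and call the resulting kernel $k_s$. Duhamel's formula and (11) with $h=1$ give
$$\partial_sk_s=\Big(-t\int\ell\cdot Y+st^2\iint\ell\cdot G\ell\Big)k_s,\qquad k_0=M_t .$$
Hence $\exp(-t\int e)\,k_1=M_te^{S_\gamma}$.

A Weyl-ordered quadratic monomial is the average of the two limits in which two insertion times merge. This produces our convention for $G(\mu,\mu)$. Expanding each $v$ into monomials, we find that $\gamma$ contributes $M_te^{S_\gamma}W_\gamma$. For fixed $k$ these kernels have a common Gaussian bound, so we may integrate over the times. ∎

### 3.3 Uniform convergence

Let $d_v\le2$ be the degree of $v$.

**Lemma 7.** *If the entries of $Y_\gamma$ are bounded by $R\ge1$ and those of $G$ by $\chi$, then*
$$\|W_\gamma\|\le C^k(R^2+k\chi)^{d_vk/2},$$
*where $C$ depends only on $v$. The same holds with $(0,G^\circ)$ in place of $(Y,G)$.*

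*Proof.* The product of the $k$ factors $v$ is a sum of monomials of degree $h\le d_vk$. The norms of their coefficients add up to at most $C^k$. For one monomial, the sum over partial pairings has modulus at most
$$\mathbb E(R+\sqrt\chi\,\mathcal N)^h\le(R+\sqrt{h\chi})^h,$$
where $\mathcal N$ is a standard normal variable. ∎

Let $t$ range over a compact subset of $(0,\infty)$ and put $\mathbf x=(x,y)\in\mathbb C^{2n}$. The simplex has volume $1/k!$. So for any $\delta>0$, Lemma 7 gives
$$\|F_k[Y,G]\|\le C^{k+1}\frac{(k+|\mathbf x|^2)^k}{k!}e^{C|\mathbf x|}\le C^{k+1}\delta^{-k}e^{\delta(k+|\mathbf x|^2)+C|\mathbf x|}.$$
For small $\delta$ we have $|M_t(\mathbf x)|\le Ce^{-3\delta|\mathbf x|^2}$ on $|\operatorname{Im}\mathbf x|\le1$. Hence, for some $L\ge1$,
$$\|K_k(\mathbf x)\|\le L^{k+1}e^{-\delta|\mathbf x|^2}\qquad(|\operatorname{Im}\mathbf x|\le1).\tag{12}$$

By Cauchy's estimates, $K_k$ is a Schwartz function and $\|K_k\|_{H^s}\le C_sL^k$ for every $s$, with $L$ independent of $s$. By (9), $\|K_k\|_{L^2}\le C\rho^{-k}$. Sobolev embedding on $\mathbb R^{2n}$ and interpolation give
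$$\|K_k\|_\infty\le C\|K_k\|_{H^{n+1}}\le C_s\big(\rho^{-1+(n+1)/s}L^{(n+1)/s}\big)^k .$$
Given $\vartheta\in(\theta,1)$, choose $\rho$ with $1/\rho<\vartheta$. Then choose $s$ so large that the bracket is less than $\vartheta$. A geometric mean of this bound and (12), with small weight on (12), proves (4). Taking $z=1$ in Lemma 5 proves (2).

### 3.4 The trace

By (9), $Z(t)=\sum_k\operatorname{Tr}U_k(t)$. Since $K_k$ is Schwartz, $\operatorname{Tr}U_k=\int\operatorname{tr}K_k(x,x)\,dx$. The function $M_t(x,x)$ is $\prod_j(1-e^{-\tau_j})^{-1}$ times the density of independent centred Gaussians $x_j$ with variances $\frac12\coth(\tau_j/2)$.

Consider the vector-valued measure $\mathcal J=-t\ell(\mu)d\mu+\sum_i\eta_i\delta_{\mu_i}$. The quantity $e^{S_\gamma}W_\gamma$ is obtained by applying $\Pi_{b_k}v(\partial_{\eta_k})\cdots v(\partial_{\eta_1})\Pi_{b_0}$, at $\eta=0$, to
$$\exp\Big(-t\int e+\int Y\cdot d\mathcal J+\frac12\iint d\mathcal J\cdot G\,d\mathcal J\Big).$$
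So averaging over $x=y$ replaces $(Y,G)$ by $\big(0,\ G+\mathbb E\,Y(\mu)Y(\nu)^T\big)$. In one mode, for $\mu>\nu$, the $(1,1)$ entry of the new matrix is
$$\frac{\sinh\tau(1-\mu)\sinh\tau\nu+\cosh\tau(\mu-\frac12)\cosh\tau(\nu-\frac12)}{\sinh\tau}=\frac{\cosh\psi}{2\sinh(\tau/2)} .$$
The other entries follow by applying $(i/\tau)\partial_\mu$ and $(i/\tau)\partial_\nu$. Thus the new matrix is $G^\circ$. This proves (3) and completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Let $f_k(t)=\operatorname{tr}F_k[0,G^\circ]$ and $\Omega=\mathbb C\setminus\bigcup_j(2\pi i/\omega_j)(\mathbb Z\setminus\{0\})$. By its explicit form, $f_k$ is holomorphic on $\Omega\setminus\{0\}$.

On a compact subset of $\Omega$, the entries of $G^\circ$ are $O(1/|t|)$. Hence $Y_\gamma$ and $S_\gamma$ are bounded there, uniformly in $\gamma$ and $k$. Lemma 7 gives
$$|f_k(t)|\le C^{k+1}\frac{|t|^k}{k!}\Big(1+\frac k{|t|}\Big)^{d_vk/2}\le C_1^{k+1}\frac{k^{d_vk/2}}{k!}.$$
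In particular, the singularity of $f_k$ at $0$ is removable. If $p_2=qI$, then $d_v\le1$, and $\sum f_k$ converges locally uniformly on $\Omega$. This proves part 2.

For part 1, fix $r_0<2\pi/\max_j\omega_j$. We have two bounds:
$$|f_k(t)|\le CL^k\quad(|t|\le r_0),\qquad\qquad|f_k(t)|\le C\rho^{-k}\quad(0\le t\le r_0).$$
The first, for some $L\ge1$, was just proved. The second follows from (9), because $f_k(t)=\prod_j(1-e^{-\omega_jt})\operatorname{Tr}U_k(t)$.

Let $\varpi(t)$ be the harmonic measure of the slit $[0,r_0]$ in the slit disc $\{|t|<r_0\}\setminus[0,r_0]$. The two-constants theorem gives
$$|f_k(t)|\le C\big(\rho^{-\varpi(t)}L^{1-\varpi(t)}\big)^k .$$
The map $t\mapsto\sqrt t$ sends the slit disc to a half-disc and the slit to its diameter. Hence $\varpi(t)\to1$ as $t\to0$. Since $\rho>1$, the series $\sum f_k$ converges uniformly on a full disc about $0$. By (3), $t^nZ(t)$ is holomorphic there.

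Write $e^{-Et}Z(t)=\sum_{k\ge-n}z_kt^k$, convergent for $0<|t|<2r$. Splitting the Mellin integral at $r$ gives
$$\Gamma(s)\zeta(s;E)=\sum_{k\ge-n}z_k\frac{r^{s+k}}{s+k}+\text{an entire function}.$$
This continues $\zeta$ meromorphically. Comparing residues at $s=-k$ gives (5). ∎

## 5. Proof of Theorem 3

Let $\mathcal L_k$ be the set of step functions $\sigma:\mathbb R/\mathbb Z\to\{\pm1\}$ with $2k$ jumps. Give it counting measure on $\sigma(0)$ times Lebesgue measure on the ordered jump positions. This measure is rotation invariant and has mass $2/(2k)!$.

Use the splitting of Example (a). Only alternating paths of even length contribute to the trace, so (3) becomes
$$(1-e^{-t})Z(t)=\sum_{k\ge0}(t\Delta)^{2k}\int_{\mathcal L_k}e^{S_t(\sigma)}d\sigma,\tag{13}$$
$$S_t(\sigma)=-t\epsilon\int_0^1\sigma+\frac{g^2t^2}{2\sinh(t/2)}\int_0^1\!\!\int_0^1\sigma(\mu)\sigma(\nu)\cosh t\big(\tfrac12-|\mu-\nu|\big)\,d\mu\,d\nu .$$
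By Section 4, the right side of (13) is holomorphic off $2\pi i(\mathbb Z\setminus\{0\})$, and it equals $2$ at $t=0$. It remains to prove the growth estimate, which excludes both poles and removable singularities. By complex conjugation we may assume $m\ge1$.

**Step 1: the exponent.** Put $t=2\pi im-r$ and
$$\hat\sigma=\int_0^1\sigma(\mu)e^{2\pi im\mu}d\mu,\qquad\Lambda=\frac{4\pi^2m^2g^2}{r}.$$
Expanding in $r$ gives, uniformly in $\sigma$,
$$S_t(\sigma)=\Lambda|\hat\sigma|^2+B(\sigma)+O(r).$$
Here $B$ is independent of $r$, bounded, rotation invariant and continuous in $L^1$.

Let $\sigma_*=\operatorname{sgn}\cos2\pi m\mu$. Then
$$\operatorname{Re}\hat\sigma=\frac2\pi-D(\sigma),\qquad D(\sigma):=2\int_{\{\sigma\ne\sigma_*\}}|\cos2\pi m\mu|\,d\mu .$$
Rotating $\sigma$ multiplies $\hat\sigma$ by a phase. So $2/\pi-|\hat\sigma|$ is the minimum of $D$ over the rotations of $\sigma$. Put
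$$I_k=\int_{\mathcal L_k}e^{\Lambda(|\hat\sigma|^2-4/\pi^2)}d\sigma .$$
We claim that for every fixed $R>0$, as $\Lambda\to\infty$,
$$I_m\asymp\Lambda^{1/2-m},\qquad\sum_{k\ne m}R^{2k}I_k=o(\Lambda^{1/2-m}).\tag{14}$$

**Step 2: the lower bound.** Consider jumps at $\phi+j/(2m)+\delta_j$ for $0\le j<2m$, where $\phi\in[\frac1{8m},\frac1{4m}]$, $\delta_0=0$ and $|\delta_j|\le\Lambda^{-1/2}$. These paths have measure at least $c\Lambda^{1/2-m}$. Each has a rotation with $D\le C/\Lambda$. Hence $I_m\ge c'\Lambda^{1/2-m}$.

**Step 3: the upper bounds.** Put $L=2\Lambda/\pi$ and assume $L\ge1$. We have
$$\Lambda\Big(|\hat\sigma|^2-\frac4{\pi^2}\Big)\le L\Big(|\hat\sigma|-\frac2\pi\Big),\qquad e^{L|\hat\sigma|}\le C\sqrt L\int_0^1e^{L\operatorname{Re}(e^{2\pi i\phi}\hat\sigma)}d\phi .$$
By rotation invariance,
$$I_k\le C\sqrt L\,J_k,\qquad J_k:=\int_{\mathcal L_k}e^{-LD(\sigma)}d\sigma .$$

Cut the circle at the zeros and extrema of $\cos2\pi m\mu$. Parametrize each of the $4m$ arcs by the distance $s\in[0,\frac1{4m}]$ from its zero, so that $|\cos2\pi m\mu|\ge s$. An arc contributes to $e^{-LD}$ a factor at most
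$$\exp\Big(-2L\int_{\{\sigma\ne\sigma_*\}}s\,ds\Big).$$
Let $\mathsf a_j$ be the integral of this weight over the positions of $j$ jumps in the arc, when $\sigma=\sigma_*$ near $s=0$. Let $\mathsf b_j$ be the same integral when $\sigma\ne\sigma_*$ near $s=0$.

Then $\mathsf a_0=1$ and $\mathsf a_j\le1/j!$. For $j\ge1$, dominated convergence gives $\mathsf a_j\to0$ as $L\to\infty$. Also $\mathsf b_0=e^{-L/(16m^2)}$. Integrating over the first jump gives
$$\mathsf b_j\le\mathsf a_{j-1}\int_0^\infty e^{-Ls^2}ds\le L^{-1/2}\mathsf a_{j-1}\qquad(j\ge1).$$

At each zero $\sigma_*$ jumps, and almost surely $\sigma$ does not. So exactly one of the two adjacent arcs starts with $\sigma\ne\sigma_*$. Write $\mathsf a(z)=\sum\mathsf a_jz^j$, and drop the requirement that the arcs match at the extrema. Then $L^m\sum_kJ_kz^{2k}$ is bounded, coefficient by coefficient, by
$$\Big(2\,\mathsf a(z)\big(\sqrt L\,\mathsf b_0+z\,\mathsf a(z)\big)\Big)^{2m}.$$
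In the Banach algebra of power series with norm $\sum|c_j|R^j$, we have $\mathsf a\to1$. So this majorant tends to $(2z)^{2m}$. Therefore $J_m=O(L^{-m})$ and $\sum_{k\ne m}R^{2k}J_k=o(L^{-m})$, which proves (14).

**Step 4: there is no cancellation.** Fix $\eta>0$. Paths with $|\hat\sigma|\le2/\pi-\eta$ make an exponentially small contribution to $I_m$, which is $o(I_m)$ by Step 2. Every other path has a rotation with $D<\eta$. For small $\eta$, that rotation is $L^1$-close to $\sigma_*$, so $B(\sigma)$ is close to $B(\sigma_*)$.

Now apply (14) with $R=(2\pi m+1)|\Delta|$ in (13). We obtain
$$(1-e^{-t})Z(t)=e^{4\Lambda/\pi^2}I_m\Big((2\pi im\Delta)^{2m}e^{B(\sigma_*)}+o(1)\Big).$$
Since $4\Lambda/\pi^2=16g^2m^2/r$, $I_m\asymp r^{m-1/2}$ and $|1-e^{-t}|\sim r$, the theorem follows. ∎

## 6. Proof of Theorem 4

### 6.1 Doubling the spectrum

Consider the operator
$$\mathcal D=-i\big(P\partial_\phi+\tfrac14P'\big)$$
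on $H^1$ functions with $f(2\pi)=-f(0)$. It is a bounded perturbation of the self-adjoint elliptic operator $-i(P\partial_\phi+\frac12P')$, so it has compact resolvent.

**Lemma 8.** *The eigenvalues of $\mathcal D$, with algebraic multiplicity, are the numbers $\pm\lambda_j$.*

*Proof.* Put $\varphi_k=e^{i(k+1/2)\phi}$ for $k\in\mathbb Z$. Suppressing a constant vector in $\mathbb C^2$, we compute
$$\mathcal D\varphi_k=(k+\tfrac12)A\varphi_k+\tfrac i2\sigma_x\big(k\varphi_{k-2}-(k+1)\varphi_{k+2}\big).\tag{15}$$
Let $\mathcal D_+$ and $\mathcal D_-$ be the compressions to $k\ge0$ and $k<0$. Their direct sum differs from $\mathcal D$ by a bounded operator of finite rank, so they also have compact resolvent.

The operator $\mathcal D$ preserves the parity of $k$. By (15), the even modes with $k\ge0$ span an invariant subspace, and so do the odd modes with $k<0$. Thus in each parity class $\mathcal D$ is block triangular. So are its resolvent and its Riesz projections. Hence its eigenvalues, with algebraic multiplicity, are those of $\mathcal D_+$ together with those of $\mathcal D_-$. The map $f(\phi)\mapsto\sigma_zf(-\phi)$ conjugates $\mathcal D_-$ to $-\mathcal D_+$.

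It remains to compare $\mathcal D_+$ with $Q$. Conjugation by $\operatorname{diag}(1,-i)$ turns $Q$ into
$$A(a^\dagger a+\tfrac12)+\tfrac i2\sigma_x\big(a^2-(a^\dagger)^2\big).$$
Let $h_k$ be the normalized Hermite functions. Define $c_0=c_1=1$ and $c_{k+2}=c_k\sqrt{(k+2)/(k+1)}$. By (15), the map $\varphi_k\mapsto c_kh_k$ intertwines $\mathcal D_+$ with this operator. Since $1\le c_k\le\sqrt{k+1}$, it is a bijection on expansions with rapidly decreasing coefficients.

Eigenfunctions of $Q$ are Schwartz, so they have such coefficients. Generalized eigenvectors of $\mathcal D_+$ have them too. Indeed, $(\mathcal D-\mathcal D_+)f$ is a finite combination of the $\varphi_k$. So if $(\mathcal D_+-\lambda)f$ is smooth, then $f$ solves a regular differential equation with smooth right side, and is smooth. Therefore $\mathcal D_+$ and $Q$ have the same eigenvalues with the same algebraic multiplicities. ∎

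### 6.2 The product formula

Equation (6) is $\mathcal Df=iyf$. So $\Phi$ is the characteristic determinant of the antiperiodic problem. For a regular first-order system, the order of a zero of the characteristic determinant equals the algebraic multiplicity of the eigenvalue [MM]. By Lemma 8, the zeros of $\Phi$ are therefore $\pm i\lambda_j$, with multiplicity.

By Gronwall's inequality, $\Phi$ is entire of exponential type. At $y=0$, equation (6) has the periodic fundamental matrix
$$A^{-1/2}\big(I+(\alpha\beta)^{-1/2}\sigma_x\sin2\phi\big)^{-1/4}A^{1/2},$$
so $\Phi(0)=4$. Hadamard's theorem gives
$$\Phi(y)=4e^{-cy}\prod_j(1+y^2/\lambda_j^2),$$
and $c$ is real because $\Phi$ is real on $\mathbb R$.

For $y\ge0$, solutions of (6) satisfy $|f|'\le(C-y/p_+)|f|$. The same estimate holds for the equation with $-y$, solved backwards. Thus
$$\|\mathcal M(y)\|+\|\mathcal M(-y)^{-1}\|\le Ce^{-Ty}\qquad(y\ge0).\tag{16}$$
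Liouville's formula gives $\det\mathcal M(y)=e^{-2\pi\kappa y}$, because $\operatorname{tr}(P^{-1}P')=(\log\det P)'$ and
$$\int_0^{2\pi}\operatorname{tr}P^{-1}\,d\phi=\int_0^{2\pi}\frac{\alpha+\beta}{\alpha\beta-\sin^22\phi}\,d\phi=2\pi\kappa .$$
As $y\to+\infty$, it follows that $\Phi(y)\to1$ and $\Phi(-y)\sim e^{2\pi\kappa y}$. Since $\Phi(-y)/\Phi(y)=e^{2cy}$, we get $c=\pi\kappa$. This proves (7).

### 6.3 The integral formula

By (7), for real $y$,
$$\log\Phi(|y|)=\log4-\pi\kappa|y|+\sum_j\log(1+y^2/\lambda_j^2).$$
The sum converges as a tempered distribution, since its terms lie between $0$ and $y^2/\lambda_j^2$. On $t>0$, the Fourier transforms of $1$, $|y|$ and $\log(1+y^2/\lambda^2)$ are $0$, $-2/t^2$ and $-2\pi e^{-\lambda t}/t$. Hence
$$2\int_0^\infty\cos(ty)\log\Phi(y)\,dy=\frac{2\pi\kappa}{t^2}-\frac{2\pi}tZ(t)\qquad(t>0).$$
This is (8). By (16), $\log\Phi(y)=O(e^{-Ty})$, so the integral is holomorphic for $|\operatorname{Im}t|<T$. Expanding the cosine gives
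$$C_{Q,j}=\frac{(-1)^j}{\pi(2j-2)!}\int_0^\infty y^{2j-2}\log\Phi(y)\,dy .\tag{17}$$
This is a second proof of the Kimoto–Wakayama conjecture, independent of Theorems 1 and 2.

### 6.4 The exact radius

Let $\alpha\ne\beta$. Conjugating by $\sigma_x$ if necessary, assume $\alpha>\beta$. Let $\mathcal R(\phi)$ be the rotation through the angle $\frac12\arctan\frac{2\sin2\phi}{\alpha-\beta}$. It is smooth and periodic, and $\mathcal R^TP\mathcal R=\operatorname{diag}(p_+,p_-)$.

The substitution $f=\mathcal Rf_1$ turns (6) into $f_1'=(-y\Theta+E)f_1$, where
$$\Theta=\operatorname{diag}(1/p_+,1/p_-),\qquad E=-\mathcal R^T\mathcal R'-\tfrac14\Theta\,\mathcal R^TP'\mathcal R .$$
The diagonal part of $E$ is $E_0=-\frac14\operatorname{diag}(p_+'/p_+,\,p_-'/p_-)$. Its integral over a period is zero.

Since $p_+>p_-$ everywhere, there is a smooth periodic matrix $\Xi$ with $[\Theta,\Xi]=E-E_0$. For large $y$, the periodic substitution $f_1=(I+\Xi/y)f_2$ gives
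$$f_2'=\big(-y\Theta+E_0+O(1/y)\big)f_2 .$$
Multiply $f_2$ by $\exp(y\int_0^\phi p_+^{-1})$. The diagonal part of the resulting system has forward propagator bounded uniformly in $y$. By Duhamel's formula and Gronwall's inequality, $e^{Ty}\mathcal M(y)$ is conjugate to
$$\operatorname{diag}\big(1,e^{-c'y}\big)+O(1/y),\qquad c'=\int_0^{2\pi}\big(p_-^{-1}-p_+^{-1}\big)\,d\phi>0 .$$
Since $\Phi=1+\operatorname{tr}\mathcal M+\det\mathcal M$, this gives
$$\log\Phi(y)=e^{-Ty}\big(1+O(1/y)\big).$$
Substitution in (17) yields $C_{Q,j}=(-1)^j\pi^{-1}T^{1-2j}(1+O(1/j))$. ∎
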